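\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dif}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollaryC}{Corollary C}
\newtheorem*{corollaryD}{Corollary D}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title{Abelian Structures on Anick Spaces by Obstruction Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gray proved that for $p\geqslant 5$ there are homotopy associative and homotopy commutative Anick spaces, and he determined their universal properties. We give a short proof of both results. Starting from the $H$-space of Gray and Theriault, we correct the multiplication one Postnikov stage at a time. The obstructions lie in Ext groups over a Pontryagin ring with two generators, and they vanish for reasons of degree.
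\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of Results}

Fix a prime $p\geqslant 5$ and localize at $p$. For $n,r\geqslant 1$, a space $T=T_{2n-1}$ is called an \emph{Anick space} if there is a fibration sequence
\begin{equation}\label{anick}
\Omega^2S^{2n+1}\xrightarrow{\ \pi_n\ }S^{2n-1}\longrightarrow T\longrightarrow\Omega S^{2n+1}
\end{equation}
in which $\pi_n$, followed by the double suspension, is the $p^r$th power map of $\Omega^2S^{2n+1}$ up to homotopy. An $H$-space is \emph{homotopy-Abelian} if its multiplication is associative and commutative up to homotopy.

The four statements below are the main results of Gray's memoir \cite{Gra17}. Our contribution is their proof, which uses no result of that memoir.

\begin{theoremA}
For all $n,r\geqslant 1$ there exists an Anick space $T$ with a homotopy-Abelian multiplication. The multiplication can be chosen so that its $p^r$th power map is null homotopic.
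\end{theoremA}

Let $P^m(p^s)=S^{m-1}\cup_{p^s}e^m$. Since $\pi_{2n-1}(T)=\Z/p^r$ is the first nonzero homotopy group of $T$, we can fix a map $P^{2n}(p^r)\to T$ that induces an isomorphism on $H_{2n-1}$. If $Z$ is a homotopy-Abelian $H$-space, the classes of $H$-maps form a subgroup $[T,Z]_H$ of $[T,Z]$. For $k\geqslant 1$ put
\[
p_k(Z)=p^{r+k-1}\bigl[P^{2np^k-1}(p^{r+k}),Z\bigr].
\]

\begin{theoremB}
Let $T$ be a homotopy-Abelian Anick space and $Z$ a homotopy-Abelian $H$-space. Then $[T,Z]_H$ is the inverse limit of a tower of Abelian groups $G_k(Z)$, which begins with $G_0(Z)=[P^{2n}(p^r),Z]$ and whose maps lie in exact sequences
\[
0\longrightarrow p_k(\Omega Z)\longrightarrow G_k(Z)\longrightarrow G_{k-1}(Z)\longrightarrow p_k(Z).
\]
When $p^r\pi_*(Z)=0$, the restriction $[T,Z]_H\to[P^{2n}(p^r),Z]$ is an isomorphism.
\end{theoremB}

\begin{corollaryC}
Up to a homotopy equivalence that is an $H$-map, there is only one homotopy-Abelian Anick space for each $n$, $r$ and $p$.
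\end{corollaryC}

\begin{corollaryD}
If $T$ is a homotopy-Abelian Anick space, the order of the identity in the group $[T,T]$ is $p^r$.
\end{corollaryD}

\subsection{History}

The map $\pi_n$ is due to Cohen, Moore and Neisendorfer \cite{CMN79}. Gray \cite{Gra93} predicted the fibration \eqref{anick} and the multiplicative properties of $T$ from his study of secondary EHP sequences. Anick \cite{Ani93} constructed the fibration, and Anick and Gray \cite{AG95} made $T$ an $H$-space. Gray and Theriault \cite{GT10,GT13} later obtained both results by a much shorter method. Their paper is the starting point of \cite{Gra17}, and it is ours as well.

The homotopy-Abelian property was asserted in \cite{The01}. As explained in \cite{Gra12} and \cite[\S1.2]{Gra17}, that argument rests on a result that was never published, and the unrestricted universal property claimed with it is false.

The only complete proof of Theorem~A that we know of is the one in \cite{Gra17}, where it occupies Chapters 2--6 and, for $n=1$, an appendix. There $T$ is a retract of $\Omega G$ for a certain co-$H$ space $G$, and the construction of \cite{GT10} is repeated with choices that annihilate a universal Whitehead product. This requires relative Whitehead products on co-$H$ spaces, index $p$ approximation, congruence homotopy theory, a controlled extension theorem, and a double induction over the cells of auxiliary spaces.

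\subsection{Methods and Outline}

We leave the space of \cite{GT10} unchanged and alter only its multiplication. Suppose the multiplication is homotopy-Abelian and of exponent $p^r$ below degree $d$. The failure of associativity in degree $d$ is then a $3$-cocycle in the bar complex of
\[
H_*(T;\Z/p^r)=\Z/p^r[v]\otimes\Lambda(u),\qquad |v|=2n,\quad |u|=2n-1.
\]
Commutativity gives a $2$-cocycle, and the $p^r$th power map gives a $1$-cocycle. For $s\leqslant 3$ the groups $\Ext^s$ over this ring vanish in degrees $d>6n$. In degrees $d<2np-3$ there is nothing to prove, because there $T$ agrees with a homotopy-Abelian loop space. These two ranges cover all $d$, since $p\geqslant 5$. For $p=3$ the group $\Ext^3$ is nonzero in degree $6n-3=2np-3$, and Theorem~A is known to fail in general \cite{Gra17,Ame20}.

Section~\ref{prelim} states the results we quote and sets up the obstruction theory. Section~\ref{abelian} proves Theorem~A, with no separate treatment of $n=1$. Section~\ref{universal} proves the remaining statements by applying the same complex to the Postnikov tower of $Z$. We take $G_k(Z)$ to be the group of $H$-maps from $T$ to a Postnikov section of $Z$. Gray uses certain $H$-maps out of a loop space instead, and we do not compare the two models.

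Treating an associator as a cocycle and removing it by a change of multiplication is a classical technique; see Stasheff \cite{Sta63}, Zabrodsky \cite{Zab76} and, for ring spectra, Robinson \cite{Rob89}. The use of suspension splittings together with the exponent of the fiber of the double suspension comes from \cite{GT10,Gra17}.

\subsection{Conventions and Notation}

Spaces are pointed and of CW homotopy type, and maps and homotopies are pointed. All $H$-spaces are $p$-local and connected; in Theorem~B only the identity component of $Z$ matters. Complexes that serve only as domains need not be localized. Homology is integral unless coefficients are shown.

We write $Z[d]$ for the Postnikov section of $Z$ with homotopy groups in degrees at most $d$. For $f,g\colon Y\to Z$, the notation $f\equiv_d g$ means that $f$ and $g$ become homotopic in $Z[d]$. This relation is compatible with composition and with products. Maps and cohomology classes on $T^s$ are written as functions of $s$ variables. For example, if $\mu(x,y)=xy$, then $b(xy,z)$ means $(\mu\times 1)^*b$. The transposition of two factors is $\tau$.

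\section{Preliminaries}\label{prelim}

In \ref{props} we list the known results that Theorem~A depends on and compute the homology of $T$. In \ref{diffs} we show that difference classes on the spaces $T^s$ have no indeterminacy. The vanishing of the obstruction groups is proved in \ref{barsec}.

\subsection{Properties of $T$}\label{props}

Let $S^{2n+1}\{p^r\}$ be the fiber of the degree $p^r$ map of $S^{2n+1}$, and let $M=\Omega S^{2n+1}\{p^r\}$. Let $W_n$ be the fiber of the double suspension $S^{2n-1}\to\Omega^2S^{2n+1}$.

\begin{theorem}[Gray and Theriault]\label{GT}
There is an Anick space $T$ and a fibration sequence
\[
W_n\xrightarrow{\ \iota\ }T\xrightarrow{\ E\ }M\longrightarrow BW_n
\]
with the following properties.
\begin{enumerate}
\item[(a)] The map $T\to\Omega S^{2n+1}$ is $E$ followed by the loop map $M\to\Omega S^{2n+1}$.
\item[(b)] $T$ has a multiplication for which $E$ is an $H$-map.
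\item[(c)] $\Sigma T\wedge T$ and $\Sigma^2T$ are homotopy equivalent to wedges of Moore spaces.
\end{enumerate}
\end{theorem}

The fibration and (a) are in \cite[\S3]{GT10}. For (b) and (c) see \cite[4.6, 4.3(m), 4.5]{GT10}, together with the correction \cite{GT13}. Note that $W_n\simeq\Omega BW_n$ is an $H$-space. We call a multiplication on $T$ \emph{admissible} if $E$ is an $H$-map for it.

\begin{theorem}\label{exps}
\begin{enumerate}
\item[(a)] $W_n$ is $(2np-4)$-connected \cite{Tod56}, and $p\,\pi_*(W_n)=0$ \cite{CMN79}.
\item[(b)] $S^{2n+1}\{p^r\}$ is an $H$-space whose $p^r$th power map is null homotopic \cite{Nei83}. Hence $M$ is homotopy-Abelian and its $p^r$th power map is null homotopic.
\end{enumerate}
\end{theorem}

Put $R=\Z/p^r$. Let $\gamma_i\in H^{2ni}(\Omega S^{2n+1};\Zp)$ be the standard generators, so that $\gamma_a\gamma_b=\binom{a+b}{a}\gamma_{a+b}$ and the coproduct of $\gamma_i$ is $\sum_{a+b=i}\gamma_a\otimes\gamma_b$. We use the same names for their images in the cohomology of $T$.

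\begin{lemma}\label{homology}
\begin{enumerate}
\item[(a)] For any Anick space and $i\geqslant 1$, the groups $H_{2ni-1}(T)$ and $H^{2ni}(T;\Zp)$ are isomorphic to $\Zp/p^ri$, and $\gamma_i$ generates the latter. The other reduced groups vanish.
\item[(b)] All admissible multiplications give the same Pontryagin ring
\[
A=H_*(T;R)=R[v]\otimes\Lambda(u),\qquad |v|=2n,\quad |u|=2n-1.
\]
\item[(c)] For $d\geqslant 2n$, the Hurewicz image of $\pi_d(T)$ lies in $pH_d(T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\pi_n$ has degree $p^r$ on the bottom cell, the spherical fibration \eqref{anick} has Euler class $\pm p^r\gamma_1$. As $\gamma_1\gamma_{i-1}=i\gamma_i$, the Gysin sequence gives (a).

The Euler class vanishes modulo $p^r$, so
\[
H^*(T;R)=\Lambda(\bar u)\otimes H^*(\Omega S^{2n+1};R),\qquad |\bar u|=2n-1.
\]
The class $\bar u$ is primitive because of its degree. If the multiplication is admissible, $T\to\Omega S^{2n+1}$ is an $H$-map, and the $\gamma_i$ keep their coproducts. This determines the Hopf algebra, and (b) is its dual.

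For (c) we may assume that $d=2ni-1$ with $i\geqslant 2$. Then $H^d(T;\Z/p)$ is spanned by the cup product $\bar u\gamma_{i-1}$, which vanishes on spherical classes.
\end{proof}

\subsection{Difference Classes}\label{diffs}

Let $\cW$ be the class of spaces homotopy equivalent to a wedge of simply connected spheres and Moore spaces $P^m(p^s)$. Say that a connected space $Y$ is \emph{split} if $\Sigma^2Y\in\cW$. Smash products of split spaces are split, because
\[
P^a(p^s)\wedge P^b(p^t)\simeq P^{a+b}(p^s)\vee P^{a+b-1}(p^s)\qquad(s\leqslant t,\ a\geqslant 4).
\]
The same then holds for Cartesian products. By \ref{GT}(c), every $T^s$ is split.

\begin{lemma}\label{onto}
If $Z$ is an $H$-space and $\Sigma Y\in\cW$, then $[Y,Z]\to[Y,Z[d]]$ is onto for every $d$.
\end{lemma}

\begin{proof}
By \cite{Jam55}, $Z$ is a retract of $\Omega X$ with $X=\Sigma Z$. Since $(\Omega X)[d]=\Omega(X[d+1])$, it is enough to show that $[P,X]\to[P,X[d+1]]$ is onto when $P$ is a sphere or a Moore space. If $\dim P\leqslant d+2$, this holds because $X\to X[d+1]$ is $(d+2)$-connected. Otherwise $P$ is $(d+1)$-connected and the target is trivial.
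\end{proof}

The principal fibration $K(\pi_dZ,d)\to Z[d]\to Z[d-1]$ gives an action of $H^d(Y;\pi_dZ)$ on $[Y,Z[d]]$. Two classes lie in the same orbit exactly when they agree in $Z[d-1]$. The action is natural in $Y$, and it is natural for all maps between simple spaces $Z$, whether or not they are $H$-maps.

\begin{proposition}\label{free}
If $Y$ is split and $Z$ is an $H$-space, this action is free, and $[Y,Z]\to\varprojlim\,[Y,Z[d]]$ is a bijection.
\end{proposition}

\begin{proof}
By \ref{onto} applied to $\Sigma Y$, the map $\mathrm{Map}_*(Y,Z[d])\to\mathrm{Map}_*(Y,Z[d-1])$ is onto on $\pi_1$ at the constant map. It is an $H$-map, and translations in these mapping spaces are weak equivalences since $Z$ is connected. Hence it is onto on $\pi_1$ at every base point. The homotopy sequence of the fibration now shows that all stabilizers are trivial. Surjectivity also kills the $\varprojlim^1$ terms in the Milnor sequence.
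\end{proof}

Thus if $f,g\colon Y\to Z$ satisfy $f\equiv_{d-1}g$, there is a unique class
\[
\dif fg\in H^d(Y;\pi_dZ)
\]
that carries $g$ to $f$ in $[Y,Z[d]]$. For split domains and $H$-space targets we have the following rules.
\begin{enumerate}
\item[(D1)] $\dif fg+\dif gh=\dif fh$, and $\dif fg=0$ if and only if $f\equiv_d g$.
\item[(D2)] $\dif{f\varphi}{g\varphi}=\varphi^*\dif fg$ and $\dif{\psi f}{\psi g}=\psi_*\dif fg$ for any maps $\varphi\colon Y'\to Y$ and $\psi\colon Z\to Z'$.
\item[(D3)] $\dif{f\cdot f'}{g\cdot g'}=\dif fg+\dif{f'}{g'}$ for any multiplication on $Z$.
\item[(D4)] If $\Sigma Y\in\cW$, every class in $H^d(Y;\pi_dZ)$ is $\dif g*$ for some $g\colon Y\to Z$ with $g\equiv_{d-1}*$.
\end{enumerate}
The first two are immediate. Rule (D3) is (D2) for the multiplication $Z\times Z\to Z$, which induces addition on $\pi_d$. Rule (D4) is \ref{onto} for the $(d-1)$-connected cover of $Z$, an $H$-space whose $d$th Postnikov section is $K(\pi_dZ,d)$.

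\subsection{The Bar Complex}\label{barsec}

For $s,d\geqslant 1$ and a $\Zp$-module $\pi$, put
\[
C^s(d;\pi)=H^d(T^{\wedge s};\pi).
\]
We regard this as the subgroup of $H^d(T^s;\pi)$ of classes that vanish when any one variable is set equal to the base point. An admissible multiplication defines maps $\delta\colon C^s\to C^{s+1}$ by
\begin{align*}
\delta c(x,y)&=c(y)-c(xy)+c(x),\\
\delta b(x,y,z)&=b(y,z)-b(xy,z)+b(x,yz)-b(x,y),\\
\delta a(x,y,z,w)&=a(y,z,w)-a(xy,z,w)+a(x,yz,w)-a(x,y,zw)+a(x,y,z).
\end{align*}

\begin{lemma}\label{bar}
On the category of $R$-modules $\pi$, the functors $C^s(d;\pi)$ are exact. If $\pi$ is an $R$-module and $d>6n$, the sequence
\[
0\to C^1(d;\pi)\xrightarrow{\delta}C^2(d;\pi)\xrightarrow{\delta}C^3(d;\pi)\xrightarrow{\delta}C^4(d;\pi)
\]
is exact.
\end{lemma}

\begin{proof}
Since $A$ is free over $R$, the chain complex of $T$ with coefficients in $R$ is homotopy equivalent to $A$. So $H^d(T^s;\pi)=\Hom_R((A^{\otimes s})_d,\pi)$, and
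\[
C^s(d;\pi)=\Hom_R((\bar A^{\otimes s})_d,\pi),
\]
where $\bar A$ is the augmentation ideal. This is exact in $\pi$. It is the degree $d$ part of the reduced bar complex, so its cohomology can be computed from any free resolution of $R$ over $A$. Take the tensor product of the two-term resolution over $R[v]$ with the periodic resolution over $\Lambda(u)$. Its $s$th term has generators only in degrees $s(2n-1)$ and $s(2n-1)+1$. For $1\leqslant s\leqslant 3$ these degrees are at most $6n$.
\end{proof}

\section{Abelian Structures}\label{abelian}

This section proves Theorem~A. Given a multiplication on $T$, let $\theta$ be its $p^r$th power map, bracketed from the left. Call the multiplication \emph{$d$-good} if it is admissible and
\[
(xy)z\equiv_d x(yz),\qquad xy\equiv_d yx,\qquad\theta\equiv_d *.
\]
Every admissible multiplication is $0$-good. We fix $d\geqslant 1$ and a $(d-1)$-good multiplication $\mu$, and we will make it $d$-good.

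\subsection{The Coefficient Group}

Let $N\subset\pi_d(T)$ be the kernel of $E_*$, which is also the image of $\pi_d(W_n)$. By \ref{exps}(a), $pN=0$, and
\begin{equation}\label{range}
N\neq 0\quad\text{implies}\quad d\geqslant 2np-3>6n.
\end{equation}
By \ref{bar}, the complex $C^*(d;N)$ is therefore exact at $C^1$, $C^2$ and $C^3$, whatever the value of $d$.

\begin{lemma}\label{exponent}
$p^r\pi_d(T)=0$.
\end{lemma}

\begin{proof}
If $N=0$, then $\pi_d(T)$ embeds in $\pi_d(M)$ and \ref{exps}(b) applies. So assume $d>6n$. Let $c=\dif\theta*\in H^d(T;\pi_dT)$. Since $\mu$ is admissible, $E\theta$ is null homotopic, and so $E_*c=0$. Hence the homomorphism $\bar c\colon H_d(T)\to\pi_d(T)$ defined by $c$ takes values in $N$, and it vanishes on $pH_d(T)$. Let $x\colon S^d\to T$ have Hurewicz image $h(x)$. By (D2) and \ref{homology}(c),
\[
p^rx=\dif{\theta x}{*}=x^*c=\bar c(h(x))=0.\qedhere
\]
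\end{proof}

Now $0\to N\to\pi_d(T)\to\pi_d(M)$ is an exact sequence of $R$-modules, so \ref{bar} gives
\begin{equation}\label{kernel}
C^s(d;N)=\ker\bigl(E_*\colon C^s(d;\pi_dT)\to C^s(d;\pi_dM)\bigr).
\end{equation}
Consider the three classes
\[
a_\mu=\dif{(xy)z}{x(yz)},\qquad\dif{\mu\tau}{\mu},\qquad\dif\theta*.
\]
In each pair the two maps become homotopic when any one variable is set equal to the base point. By \ref{exps}(b) they also become homotopic after composition with $E$. By (D2) and \eqref{kernel}, the classes lie in $C^3(d;N)$, $C^2(d;N)$ and $C^1(d;N)$ respectively. This holds for every $(d-1)$-good multiplication.

\subsection{The Associator}

\begin{lemma}\label{assoc}
\begin{enumerate}
\item[(a)] $\delta a_\mu=0$.
\item[(b)] If $\mu'$ is admissible and $\mu'\equiv_{d-1}\mu$, then $a_{\mu'}=a_\mu-\delta\dif{\mu'}{\mu}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a=a_\mu$. We compute $\dif{((xy)z)w}{x(y(zw))}$ in two ways, using (D1)--(D3). Passing through $(xy)(zw)$ gives
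\[
a(xy,z,w)+a(x,y,zw).
\]
Passing through $(x(yz))w$ and $x((yz)w)$ gives
\[
a(x,y,z)+a(x,yz,w)+a(y,z,w).
\]
This proves (a).

For (b), write $x\circ y=\mu'(x,y)$ and $b=\dif{\mu'}{\mu}$. The two multiplications induce the same product on $A$, so $b(x\circ y,z)=b(xy,z)$ and $b(x,y\circ z)=b(x,yz)$. Passing through $(x\circ y)z$ and $x(y\circ z)$ respectively, we find
\begin{align*}
\dif{(x\circ y)\circ z}{(xy)z}&=b(xy,z)+b(x,y),\\
\dif{x\circ(y\circ z)}{x(yz)}&=b(x,yz)+b(y,z).
\end{align*}
By (D1), $a_{\mu'}-a_\mu$ is the first line minus the second.
\end{proof}

\subsection{The Inductive Step}

\begin{proposition}\label{step}
There is a $d$-good multiplication $\mu'$ with $\mu'\equiv_{d-1}\mu$.
\end{proposition}

\begin{proof}
\emph{Associativity.} By \ref{assoc}(a) and exactness at $C^3$, we have $a_\mu=\delta b$ with $b\in C^2(d;N)$. The map $\pi_d(W_n)\to N$ is a surjection of $R$-modules, so $b$ lifts to $C^2(d;\pi_dW_n)$. Since $\Sigma T\wedge T\in\cW$, rule (D4) gives a map $g\colon T\wedge T\to W_n$ with $g\equiv_{d-1}*$ and $\iota_*\dif g*=b$. Define
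\[
\mu'(x,y)=(xy)\cdot\iota g(x,y).
\]
This is a multiplication, and it is admissible because $E\iota$ is null homotopic. We have $\mu'\equiv_{d-1}\mu$, and $\dif{\mu'}{\mu}=b$ by (D3). So $a_{\mu'}=0$ by \ref{assoc}(b). We show that $\mu'$ needs no further correction. From now on products and powers refer to $\mu'$.

\emph{Commutativity.} The opposite multiplication $\mu'\tau$ is admissible, because $M$ is homotopy commutative. Like $\mu'$, it is associative in $T[d]$. So $e=\dif{\mu'\tau}{\mu'}$ is a cocycle by \ref{assoc}(b), and hence a coboundary by exactness at $C^2$. Since $A$ is commutative, every coboundary satisfies $\tau^*e=e$. But $\tau^*e=\dif{\mu'}{\mu'\tau}=-e$. Therefore $e=0$.

\emph{The power map.} The two properties just proved give $\theta(xy)\equiv_d\theta(x)\theta(y)$. So $c=\dif\theta*$ satisfies $c(xy)=c(x)+c(y)$ by (D2) and (D3). Exactness at $C^1$ gives $c=0$.
\end{proof}

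\begin{proof}[Proof of Theorem A]
Starting from \ref{GT}(b) and applying \ref{step} repeatedly, we obtain $d$-good multiplications $\mu_d$ with $\mu_d\equiv_{d-1}\mu_{d-1}$. By \ref{free} there is a map $\mu\colon T\times T\to T$ with $\mu\equiv_d\mu_d$ for all $d$. The unit, associative and commutative laws, the relation $\theta\simeq *$, and the multiplicativity of $E$ all hold for $\mu$ in every Postnikov section. By \ref{free} again, they hold up to homotopy.
\end{proof}

\section{Universal Properties}\label{universal}

We now give $T$ the admissible multiplication just constructed, and fix a homotopy-Abelian $H$-space $Z$, written additively. The homotopy groups of $Z$ need not be $R$-modules, so in \ref{cocycles} we study the bar complex with arbitrary coefficients. In \ref{lifting} we lift $H$-maps through the Postnikov tower of $Z$. Theorem~B is proved for this $T$ in \ref{exactseq}, and \ref{unique} shows that there is no other $T$. Throughout we put
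\[
m_k=2np^k,\qquad q_k=p^{r+k-1}.
\]

\subsection{Primitives and Symmetric Cocycles}\label{cocycles}

For a $\Zp$-module $\pi$ define
\begin{align*}
\cH^1(d;\pi)&=\{c\in C^1(d;\pi)\mid\delta c=0\},\\
\cH^2(d;\pi)&=\{b\in C^2(d;\pi)\mid\delta b=0,\ \tau^*b=b\}\big/\delta C^1(d;\pi).
\end{align*}
For cyclic $\pi$ the primitives $\cH^1$ were studied in \cite[Theorem 5.2]{Gra12}.

\begin{lemma}\label{divisible}
Let $\varphi\colon V\to V'$ be a surjective map of chain complexes of free $\Zp$-modules. Suppose that the differential of $V$ is divisible by a power $q$ of $p$. Then the kernel of $\varphi^*\colon H^d(V';\pi)\to H^d(V;\pi)$ is contained in $qH^d(V';\pi)$.
\end{lemma}

\begin{proof}
In both complexes we can write $\partial=q\partial_0$. Then $\partial_0^2=0$, and $\varphi$ commutes with $\partial_0$. Let $g$ be a cocycle on $V'$ with $g\varphi=f\partial$. Then $g\partial_0\varphi=f\partial\partial_0=0$, so $g\partial_0=0$. Choose a section $s$ of $\varphi$ as a map of graded modules, and put $g'=f(\partial_0s-s\partial_0)$. We have $qg'=g-fs\partial$. Hence $g'\partial=qg'\partial_0=0$, so $g'$ is a cocycle, and $[g]=q[g']$.
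\end{proof}

\begin{proposition}\label{algebra}
There are an isomorphism and a monomorphism
\begin{align*}
\cH^1(d;\pi)&\cong H^d(P^{2n}(p^r);\pi)\oplus\bigoplus_{k\geqslant 1}q_kH^d(P^{m_k}(pq_k);\pi),\\
\cH^2(d;\pi)&\hookrightarrow\bigoplus_{k\geqslant 1}q_kH^d(P^{m_k-1}(pq_k);\pi).
\end{align*}
The first component of the isomorphism is restriction.
\end{proposition}

\begin{proof}
Write $h(-)=H^d(-;\pi)$. For $i\geqslant 1$ let $Q_i$ be the complex $\Zp\xrightarrow{p^ri}\Zp$ in degrees $2ni$ and $2ni-1$, and let $Q_0=\Zp$. By \ref{homology}(a), the $p$-local chain complex of $T$ is homotopy equivalent to $\bigoplus Q_i$. For $a,b\geqslant 1$, the homology of $Q_a\otimes Q_b$ lies in degrees $2n(a+b)-1$ and $2n(a+b)-2$. So by the universal coefficient theorem, a map $Q_a\otimes Q_b\to Q_c$ is null homotopic unless $c=a+b$. The multiplication is therefore given by chain maps
\[
\mu\colon Q_a\otimes Q_b\to Q_{a+b},
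\]
which are associative and commutative up to homotopy. Modulo $p$ the differentials vanish, $Q_i$ has basis $v^i,uv^{i-1}$, and $\mu$ is the product of $A/pA$. In particular each $\mu$ is onto.

We call $a_1+\dots+a_s$ the weight of $Q_{a_1}\otimes\dots\otimes Q_{a_s}$, where all $a_t\geqslant 1$. If $p^e$ is the largest power of $p$ dividing every $a_t$, then $p^{r+e}$ divides the differential of this complex and annihilates its cohomology. The complex $C^*(d;\pi)$ is the direct sum of its parts of each weight, with
\[
\delta c=-\mu^*c,\qquad\delta b=(1\otimes\mu)^*b-(\mu\otimes 1)^*b.
\]

Weight $1$ contributes $h(Q_1)$ to $\cH^1$ and nothing to $\cH^2$. Fix a weight $i\geqslant 2$. Let $j$ be the largest power of $p$ that is a proper divisor of $i$, and put $q=p^rj$. If $0<a<i$, any power of $p$ dividing both $a$ and $i$ divides $j$. The homology of $Q_i$ has order $q$ unless $i=p^k$, in which case $q=q_k$ and the order is $pq_k$. So it suffices to show that weight $i$ contributes $qh(Q_i)$ to $\cH^1$ and a subgroup of $qh(\Sigma^{-1}Q_i)$ to $\cH^2$.

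\emph{Step 1: primitives.} A primitive class lies in $qh(Q_i)$, by \ref{divisible} applied to $\mu\colon Q_j\otimes Q_{i-j}\to Q_i$. The converse holds because $q$ annihilates every $h(Q_a\otimes Q_{i-a})$.

\emph{Step 2: a cocycle $b$, with components $b_a\in h(Q_a\otimes Q_{i-a})$, vanishes if $b_j=0$.} The cocycle condition says that $b_a$ pulls back to zero along
\begin{align*}
\mu\otimes 1&\colon Q_j\otimes Q_{a-j}\otimes Q_{i-a}\to Q_a\otimes Q_{i-a}&&\text{if }a>j,\\
1\otimes\mu&\colon Q_a\otimes Q_{j-a}\otimes Q_{i-j}\to Q_a\otimes Q_{i-a}&&\text{if }a<j.
\end{align*}
Let $p^e$ be the largest power of $p$ dividing $a$ and $i$. It divides $j$, so $p^{r+e}$ divides the differential of the source. It also annihilates the cohomology of the target. Hence $b_a=0$ by \ref{divisible}.

\emph{Step 3: restriction to a kernel.} Let $K$ be the kernel of $\mu\colon Q_j\otimes Q_{i-j}\to Q_i$. It is free on two generators, of degrees $2ni-1$ and $2ni-2$, and there is an exact sequence
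\[
0\to H_{2ni-1}(K)\to\Z/q\to\Zp/p^ri\to H_{2ni-2}(K)\to\Z/q\to 0.
\]
The first group is free and finite, hence zero. Counting orders then gives $K\cong\Sigma^{-1}Q_i$. The homomorphism $b\mapsto b_j|_K$ kills coboundaries. Conversely, if $b_j|_K=0$ then $b_j=\mu^*c$ for some $c$, and $b+\delta c=0$ by Step~2. It remains to show that $b_j|_K\in qh(K)$ when $b$ is a symmetric cocycle.

\emph{Step 4: divisibility.} Consider
\[
\psi=(1\otimes\mu)\bigl((1-\tau)\otimes 1\bigr)\colon Q_j\otimes Q_j\otimes Q_{i-2j}\to Q_j\otimes Q_{i-j}.
\]
We have $\psi^*b_j=0$. For $i=2j$ this is the symmetry of $b$. For $i>2j$ it follows from $(1\otimes\mu)^*b_j=(\mu\otimes 1)^*b_{2j}$ and $\mu(1-\tau)\simeq 0$. Associativity and commutativity also give $\mu\psi\simeq 0$, so $\psi$ is homotopic to a map $\psi'$ into $K$. The two maps agree modulo $p$, since there the differentials vanish.

Put $x=v^j$, $y=uv^{j-1}$ and $l=i/j$. Modulo $p$,
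\begin{align*}
\psi'(y\otimes x\otimes x^{l-2})&=y\otimes x^{l-1}-x\otimes yx^{l-2},\\
\psi'(y\otimes y\otimes x^{l-2})&=2\,y\otimes yx^{l-2}.
\end{align*}
These elements form a basis of $K/pK$, so $\psi'$ maps onto $K$. Now \ref{divisible} gives $b_j|_K\in qh(K)$.
\end{proof}

In particular,
\begin{equation}\label{vanish}
\begin{aligned}
\cH^1(d;\pi)&=0&&\text{unless $d\in\{m_k-1,\,m_k\}$ for some $k\geqslant 0$},\\
\cH^2(d;\pi)&=0&&\text{unless $d\in\{m_k-2,\,m_k-1\}$ for some $k\geqslant 1$}.
\end{aligned}
\end{equation}

\subsection{Lifting $H$-maps}\label{lifting}

Let $L$ be the fiber of $Z[d]\to Z[c]$, where either $d=c+1$, or $d=c+2$ and $c\geqslant 2$. Then $L$ is a product of Eilenberg--MacLane spaces, because $H^{e+2}(K(\pi,e);\pi')=\Hom(\pi/2,\pi')=0$ for $\Zp$-modules $\pi,\pi'$ and $e\geqslant 3$. Its multiplication is unique since $[L\wedge L,L]=0$. So there is an isomorphism of groups, natural in $Y$,
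\begin{equation}\label{gem}
[Y,L]\cong\bigoplus_{c<e\leqslant d}H^e(Y;\pi_eZ).
\end{equation}
Put $\cM(d)=[T,Z[d]]_H$.

\begin{lemma}\label{Hlift}
For such $c$ and $d$, let $U\subset\cM(c)$ be the subgroup of classes that lift to maps $T\to Z[d]$. There is an exact sequence
\[
0\to\bigoplus_{c<e\leqslant d}\cH^1(e;\pi_eZ)\to\cM(d)\to U\to\bigoplus_{c<e\leqslant d}\cH^2(e;\pi_eZ).
\]
\end{lemma}

\begin{proof}
By \ref{onto} applied to $\Sigma T^s$, the sequence of Abelian groups
\[
0\to[T^s,L]\to[T^s,Z[d]]\to[T^s,Z[c]]
\]
is exact. The formulas for $\delta$ make sense in all three terms, and $\delta f=0$ says that $f$ is an $H$-map. With \eqref{gem}, this identifies the kernel of $\cM(d)\to U$. If $f'$ lifts $f\in U$, then $\delta f'$ lies in $[T^2,L]$. It vanishes on the axes and is a symmetric cocycle. Changing $f'$ changes $\delta f'$ by an arbitrary coboundary. So its class is additive in $f$, and is zero exactly when some lift is an $H$-map.
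\end{proof}

The $k$-invariant $\kappa\in H^{d+1}(Z[d-1];\pi_dZ)$ is primitive, by naturality with respect to the multiplication of $Z$. So $f\mapsto f^*\kappa$ is a homomorphism from $\cM(d-1)$ to $\cH^1(d+1;\pi_dZ)$, and its kernel is $U$. Whenever $\cH^2(d;\pi_dZ)=0$ we thus have an exact sequence
\begin{equation}\label{onestep}
0\to\cH^1(d;\pi_dZ)\to\cM(d)\to\cM(d-1)\to\cH^1(d+1;\pi_dZ).
\end{equation}

The degrees $d=m_k-2$ and $d=m_k-1$ need a further argument. The cycle used in it is a variant of Browder's calculation of the higher Bockstein of a $p$th power \cite{Bro61}.

\begin{proposition}\label{torus}
Let $m=m_k$ with $k\geqslant 1$. Every $H$-map $f\colon T\to Z[m-3]$ lifts to a map $T\to Z[m-1]$.
\end{proposition}

\begin{proof}
Put $q=q_k$ and $e=m/p$, so that $H_{e-1}(T)=\Z/q$ and $H_{m-1}(T)=\Z/pq$. Let $X$ be the $e$-skeleton of a CW structure on $T$. Let $Y$ be the reduced mapping torus of the cyclic permutation $\sigma$ of $X^p$. Since $T$ is homotopy-Abelian, the $p$-fold product $X^p\to T$ extends to a map $\varphi\colon Y\to T$. We show that $f\varphi$ lifts to $Z$, and that $\varphi$ detects the obstructions to lifting $f$.

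\emph{Step 1: $X$ is split.} The Moore spaces of dimension at most $e+2$ in the splitting of $\Sigma^2T$ compress into $\Sigma^2X$, and they account for its homology below degree $e+2$. The group $H_{e+2}(\Sigma^2X)$ is free. Since $H_e(T)=0$, it is generated by attaching maps of cells of $\Sigma^2T$, so it consists of spherical classes. Adding one sphere for each element of a basis gives a homology equivalence from a space in $\cW$ to $\Sigma^2X$.

\emph{Step 2: $f\varphi$ lifts to $Z$.} As $e\leqslant m-2$, the map $f|_X$ has a lift $\tilde f\colon X\to Z$. As $Z$ is homotopy-Abelian, the map $\tilde f(x_1)+\dots+\tilde f(x_p)$ on $X^p$ extends to a map $F\colon Y\to Z$. Since $f$ is an $H$-map, the difference $f\varphi-F\in[Y,Z[m-3]]$ vanishes on $X^p$. It therefore factors through $Y/X^p=\Sigma(X^p)$, and it lifts to $Z$ by Step~1 and \ref{onto}. Hence $f\varphi$ lifts too.

\emph{Step 3: $\varphi_*\colon H_{m-1}(Y)\to H_{m-1}(T)$ is a split surjection.} The reduced cellular chains of $Y$ are spanned by elements $c$ and $sc$, where $c$ is a reduced chain of $X^p$ and
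\[
\partial(sc)=(1-\sigma)c-s\partial c.
\]
Choose cellular chains $x,y$ of $X$ such that $\partial x=qy$ and $y$ generates $H_{e-1}(T)$. Put $w=y\otimes x^{\otimes(p-1)}$ and $S=1+\sigma+\dots+\sigma^{p-1}$. Then $\partial(x^{\otimes p})=qSw$, and $\partial w=qw'$ for some chain $w'$. It follows that $\partial w'=0$ and $Sw'=0$. The element $p-S$ of $\Z[\sigma]$ has augmentation zero, so $p-S=(1-\sigma)D$ for some $D\in\Z[\sigma]$. Define
\[
\zeta=w-(q/p)\,sDw'.
\]
Then
\[
\partial\zeta=qw'-(q/p)(p-S)w'=0,\qquad\partial(sDw)=p\zeta-Sw.
\]
Thus $p[\zeta]=[Sw]$ and $pq[\zeta]=0$.

Modulo $p$, the chain $x$ represents a unit multiple of $v^{p^{k-1}}$. So $\varphi_*[x^{\otimes p}]\in H_m(T;\Z/q)\cong\Z/q$ reduces to a unit multiple of $v^{p^k}$, and is a generator. Its integral Bockstein is $\varphi_*[Sw]=p\,\varphi_*[\zeta]$, which therefore generates the subgroup of order $q$ in $H_{m-1}(T)=\Z/pq$. Since $q\geqslant p$, the class $\varphi_*[\zeta]$ generates $H_{m-1}(T)$. Together with $pq[\zeta]=0$, this gives the splitting.

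\emph{Step 4: lifting $f$.} We have $H_{m-2}(T)=H_m(T)=0$. By Step~3 and universal coefficients, $\varphi^*$ is injective on $H^{m-1}(T;\pi)$ and on $H^m(T;\pi)$ for every $\pi$. By Step~2 the first obstruction vanishes, and $f$ lifts to $f'\colon T\to Z[m-2]$. The map $f'\varphi$ differs from a map that lifts to $Z$ by a map that factors through $K(\pi_{m-2}Z,m-2)$. By \eqref{gem}, the latter map lifts to $Z[m-1]$. So $f'\varphi$ lifts to $Z[m-1]$, and by the injectivity of $\varphi^*$ so does $f'$.
\end{proof}

\subsection{The Exact Sequence}\label{exactseq}

\begin{proof}[Proof of Theorem B for the $H$-space of Section~\ref{abelian}]
Define $G_k(Z)=\cM(m_k)$. By \ref{free} for $T$ and $T^2$, we have $[T,Z]_H=\varprojlim G_k(Z)$.

Let $P=P^{2n}(p^r)$. For $1\leqslant d\leqslant 2n$, restriction maps \eqref{onestep} to the exact sequence
\[
0\to H^d(P;\pi_dZ)\to[P,Z[d]]\to[P,Z[d-1]]\to H^{d+1}(P;\pi_dZ).
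\]
It is an isomorphism on the two cohomology terms by \ref{algebra}. Induction on $d$ and the five lemma give $G_0(Z)\cong[P,Z[2n]]=[P,Z]$.

Now let $k\geqslant 1$, $m=m_k$ and $q=q_k$. By \eqref{vanish} and \eqref{onestep}, the map $\cM(d)\to\cM(d-1)$ is bijective for $m_{k-1}<d\leqslant m-3$ and onto for $d=m$. By \eqref{vanish} and \ref{Hlift} it is injective for $d=m-2$. In particular $G_{k-1}(Z)\cong\cM(m-3)$.

The kernel of $G_k(Z)\to G_{k-1}(Z)$ is therefore the kernel of $\cM(m)\to\cM(m-2)$. By \ref{Hlift} and \ref{algebra}, it is
\[
\bigoplus_{e=m-1}^{m}qH^e(P^m(pq);\pi_eZ)\cong q[P^m(pq),Z]=p_k(\Omega Z).
\]
Here we have used \eqref{gem}, noting that $[P^m(pq),Z]=[P^m(pq),L]$ when $L$ is the fiber of $Z[m]\to Z[m-2]$.

The cokernel of $G_k(Z)\to G_{k-1}(Z)$ is the cokernel of $\cM(m-1)\to\cM(m-3)$. By \ref{torus} we may apply \ref{Hlift} with $U=\cM(m-3)$. By \ref{algebra} the cokernel then embeds in
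\[
\bigoplus_{e=m-2}^{m-1}qH^e(P^{m-1}(pq);\pi_eZ)\cong q[P^{m-1}(pq),Z]=p_k(Z).
\]
This gives the exact sequence. If $p^r\pi_*(Z)=0$, both displayed groups vanish for every $k$, because $p^r$ divides $q$. Then $[T,Z]_H\to G_0(Z)=[P,Z]$ is an isomorphism.
\end{proof}

\subsection{Uniqueness and the Exponent}\label{unique}

We quote one more result: for fixed $n$, $r$ and $p$, Anick spaces that admit a multiplication all have the same homotopy type \cite[4.9]{GT10}.

\begin{proof}[Proof of Corollaries C and D, and of Theorem B in general]
Let $T'$ be any homotopy-Abelian Anick space. Since $T'\simeq T$ as spaces, Theorem~A gives $p^r\pi_*(T')=0$. By the case of Theorem~B already proved, the map $P^{2n}(p^r)\to T'$ extends to an $H$-map $\varphi\colon T\to T'$.

Using \ref{homology}(a), write $\varphi^*\gamma_i=\lambda_i\gamma_i$ with $\lambda_i\in\Zp$. Then $\lambda_1$ is a unit. For $i\geqslant 2$, let $j$ be the largest power of $p$ that is a proper divisor of $i$. The coefficient $\binom ij$ is a unit unless $i$ is a power of $p$. In that case it is $p$ times a unit, and $\gamma_i$ has order at least $p^2$. So $\gamma_j\gamma_{i-j}=\binom ij\gamma_i$ is nonzero in both cases. Applying $\varphi^*$ gives $\lambda_i\equiv\lambda_j\lambda_{i-j}\pmod p$. By induction every $\lambda_i$ is a unit. Thus $\varphi$ is a homology equivalence of simple spaces, and hence a homotopy equivalence.

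This proves Corollary~C, and it transfers Theorem~B from $T$ to $T'$. The order of the identity of $T$ divides $p^r$ by Theorem~A. It is no smaller, because $\pi_{2n-1}(T)=\Z/p^r$. Corollary~D follows.
\end{proof}

\end{document}
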